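\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Complete mixability of absolutely continuous distributions and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution is $n$-completely mixable if it is the common marginal of $n$ random vectors whose sum is constant.
The known sufficient conditions require symmetry or restrict the shape of a density, and most of them are univariate.
We prove that every distribution on $\R^d$ with bounded support and a nonzero absolutely continuous part is $n$-completely mixable for all large $n$.
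This settles the problem of asymptotic mixability posed by Wang (2015).
We also prove that the uniform distribution on any convex body in $\R^d$ is $n$-completely mixable for all $n\ge Cd$, where $C$ is a universal constant.
This confirms the order, but not the exact value, of the threshold $d+1$ conjectured in the same survey.
Both results come from a single criterion, in which a small group of components absorbs the partial sum of the others.
\medskip\\
\noindent\emph{Keywords:} Complete mixability; joint mix; log-concavity; convex body; optimal transport\\
\emph{MSC 2020}: Primary: 60E05; Secondary: 52A23, 49Q22, 62H05
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether random variables with given distributions can add up to a constant is a basic question in variance reduction, risk aggregation and multi-marginal optimal transport.
It goes back to \cite{GR81}, and it was formalized as complete mixability by \cite{WW11} and as joint mixability by \cite{WPY13}.
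Surveys are given by \cite{PW15} and \cite{W15}, and by \cite{P15} for the transport side.

On the real line, several classes of distributions are known to be $n$-completely mixable.
They include symmetric unimodal densities for $n\ge2$ \citep{RU02}, monotone densities under a condition on the mean \citep{WW11,WW16}, and concave densities for $n\ge3$ \citep{PWW12}.
The result closest to ours is that of \cite{PWW13}: a density on $[a,b]$ is $n$-completely mixable if it is everywhere at least $3/(n(b-a))$.
For a general bounded distribution, the sum can be kept within a bounded distance of a constant \citep{WW15}.
In higher dimensions, the available constructions rely on symmetry or on a product structure.

We study two questions from the list of \citet[Sections 2.5 and 2.6]{W15}.
\begin{enumerate}
\item[(Q1)] Is every absolutely continuous distribution on a bounded interval $n$-completely mixable for all large $n$?
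\item[(Q2)] Is the uniform distribution on a convex body in $\R^d$ necessarily $n$-completely mixable for all $n\ge d+1$?
\end{enumerate}
Theorem~\ref{th:large} answers (Q1) affirmatively.
It holds in every dimension, and it only requires that some convolution power of the distribution is not singular.
For (Q2), Corollary~\ref{cor:body} gives an affirmative answer for all $n\ge Cd$, with $C$ universal.
The simplex shows that the linear order is optimal.
We do not reach the threshold $d+1$, so (Q2) is resolved only up to this constant factor.
As far as we know, no value of $n$ was previously known to work for a general convex body, even in the plane.

Our proofs have two points of contact with the study of joint mixes by \cite{KLW24}.
First, a uniformly random permutation makes any joint mix exchangeable, as in their Propositions 2, 4 and 5.
Hence only the average of the marginals has to be correct, and different components may be given different tasks.
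Second, groups of components can be made to interact only through their partial sums, which resembles the setting of their Theorem 1.
The basic example is a log-concave sample conditioned on its sum \citep{JP83}.
\cite{KLW24} use these ideas to establish negative dependence of joint mixes, whereas we use them to establish existence.

Section~\ref{sec:notions} gives the definitions and our criterion for complete mixability.
Section~\ref{sec:large} answers (Q1), and Section~\ref{sec:convex} treats log-concave distributions and convex bodies.
Section~\ref{sec:appl} contains applications to optimal transport and sampling, and Section~\ref{sec:conclusion} lists remaining questions.
The proofs are collected in Appendix~\ref{sec:proofs}.

\section{Notions of mixability and absorption}\label{sec:notions}

We write $|\cdot|$ for the Euclidean norm, $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.
The $p$-fold convolution of a distribution $F$ is $F^{*p}$.
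A convex body is a compact convex set with nonempty interior.

\begin{definition}
Random vectors $X_1,\dots,X_n$ in $\R^d$ form a \emph{joint mix} if their sum is almost surely constant.
A distribution $F$ on $\R^d$ is \emph{$n$-completely mixable} ($n$-CM) if there is a joint mix with $X_i\sim F$ for every $i$.
\end{definition}

This property is preserved by affine maps.
Suppose that $F$ has bounded support and is not concentrated on a hyperplane.
An invertible affine map then makes $F$ \emph{isotropic}, meaning that its mean is zero and its covariance matrix is the identity.
The \emph{radius} $R(F)$ is the largest norm of a point in the support of this isotropic image.

The following is a version of the duality of \cite{S65}; see also \citet[Theorem 1]{W15}.
Symmetrization reduces it to a single test function.

\begin{proposition}\label{prop:dual}
Let $F$ have mean zero and compact support $K\subset\R^d$.
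Then $F$ is $n$-CM if and only if, for every continuous $f:K\to\R$, there exist $x_1,\dots,x_n\in K$ with
\begin{equation}\label{eq:dual}
\sum_{i=1}^n x_i=0\qquad\text{and}\qquad \sum_{i=1}^n f(x_i)\le n\int f\dd F.
\end{equation}
\end{proposition}

The difficulty in \eqref{eq:dual} is that the second inequality allows no loss.
The next notion tolerates a large loss, but it applies only to nonnegative test functions.

\begin{definition}
Let $F$ have compact support $K$, let $m$ be a positive integer, and let $\rho,\Lambda>0$.
We call $F$ \emph{$(m,\rho,\Lambda)$-absorbing} if, for every continuous $v:K\to[0,\infty)$ and every $z\in\R^d$ with $|z|\le\rho$, there exist $x_1,\dots,x_m\in K$ with
\[
\sum_{i=1}^m x_i=z\qquad\text{and}\qquad\sum_{i=1}^m v(x_i)\le\Lambda\int v\dd F.
\]
\end{definition}

\begin{theorem}\label{th:criterion}
Let $F$ be an isotropic distribution on $\R^d$ with bounded support.
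If $F$ is $(m,\rho,\Lambda)$-absorbing, then it is $n$-CM for every $n$ satisfying
\begin{equation}\label{eq:criterion}
n\ge\max(3m,\Lambda)\qquad\text{and}\qquad R(F)+\sqrt{8nd}\le\rho.
\end{equation}
\end{theorem}

In the proof, $n-m$ components are placed where $f$ lies below its best affine approximation.
The other $m$ components cancel their partial sum.
What the first group gains pays for what the second group loses.

\section{Complete mixability for large $n$}\label{sec:large}

We first show that a small amount of smoothness makes a distribution absorbing.
Singularity always refers to Lebesgue measure.

\begin{proposition}\label{prop:smooth}
Let $F$ be isotropic with bounded support, and suppose that $F^{*p}$ is not singular for some $p\ge1$.
Then there exist a positive integer $a$ and constants $r,B>0$ such that $F$ is $(ak,rk,Bk)$-absorbing for every sufficiently large integer $k$.
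\end{proposition}

The range $rk$ grows linearly in the number of components, while \eqref{eq:criterion} only asks for growth of order $\sqrt n$.
This leads to the answer to (Q1).

\begin{theorem}\label{th:large}
Let $F$ be a distribution on $\R^d$ with bounded support.
If $F^{*p}$ is not singular for some $p\ge1$, then $F$ is $n$-CM for all sufficiently large $n$.
In particular, this holds whenever $F$ has a nonzero absolutely continuous part.
\end{theorem}

The distribution may have atoms, and its support may be nowhere dense.
The next example shows that neither assumption can simply be dropped.

\begin{example}
The exponential distribution is not $n$-CM for any $n$, since a sum of nonnegative variables is unbounded as soon as one of them is.
Next, let $P\subset[0,1]$ be a Cantor set that is linearly independent over the rationals \citep[Chapter 5]{R62}.
For each $s\in\R$, the equation $x_1+\dots+x_n=s$ has at most one solution in $P^n$ up to permutation.
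A joint mix with values in $P^n$ therefore takes finitely many values.
Hence no atomless distribution on $P$ is $n$-CM for any $n$.
\end{example}

\section{Log-concave distributions and convex bodies}\label{sec:convex}

The threshold in Theorem~\ref{th:large} depends on $F$ in an uncontrolled way.
We now make it uniform over \emph{log-concave} distributions, by which we mean those having a log-concave density on $\R^d$.

\begin{proposition}\label{prop:logconcave}
Let $F$ be an isotropic log-concave distribution on $\R^d$ with bounded support.
For every integer $M\ge2^{36}d$, the distribution $F$ is $(3M+1,\,2^{-16}M,\,2^{47}M)$-absorbing.
\end{proposition}

The absorbing components are obtained by conditioning an independent sample on its sum.
Their marginal density is then a ratio of convolution powers, as in the conditional limit theorems of \cite{DF88}.
Those theorems are asymptotic in a fixed dimension, whereas our sample size is only proportional to $d$.
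We replace them with a pigeonhole argument over the sample size, which bounds the marginal density by an exponential tilt.
A second step removes the effect of the tilt by trimming the support to a convex set adapted to the test function.
This step is in the spirit of outlier removal by half-space cuts \citep{DV04}.

\begin{theorem}\label{th:logconcave}
There is a universal constant $C_0$ such that every log-concave distribution $F$ on $\R^d$ with bounded support is $n$-CM for all
\[
n\ge C_0\max(d,R(F)).
\]
\end{theorem}

The proof gives $C_0=2^{133}$, a value we have not tried to optimize.
The radius cannot be omitted.
The standard exponential distribution conditioned on $[0,L]$ has mean less than $1$, so it can be $n$-CM only if $n\ge L$.
Its radius is asymptotic to $L$ as $L\to\infty$.

\begin{corollary}\label{cor:body}
There is a universal constant $C$ such that the uniform distribution on every convex body in $\R^d$ is $n$-CM for all $n\ge Cd$.
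\end{corollary}

\begin{example}\label{ex:simplex}
Let $F$ be uniform on the $d$-dimensional simplex $\{x\in[0,1]^{d+1}:x_1+\dots+x_{d+1}=1\}$.
The first coordinate has mean $1/(d+1)$ and essential supremum $1$.
In a joint mix with $n$ components, the first coordinates add up to $n/(d+1)$, which must be at least $1$.
Thus $n\ge d+1$ is necessary, and Corollary~\ref{cor:body} is sharp up to the value of $C$.
\end{example}

\begin{example}
Let $q$ be a density on a convex body in $\R^d$ such that $q^{1/N}$ is concave for a positive integer $N$.
It is a projection of the uniform distribution on the convex set $\{(x,y)\in\R^{d+N}:|y|\le q(x)^{1/N}\}$, where $x$ ranges over the body.
Hence it is $n$-CM for all $n\ge C(d+N)$.
For $d=N=1$, the sharp range is $n\ge3$ by \cite{PWW12}.
\end{example}

\section{Optimal transport and antithetic sampling}\label{sec:appl}

Let $F$ have mean $\mu$, and let $c:\R^d\to\R$ be convex.
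Consider the multi-marginal transport problem
\[
\text{minimize}\quad \E[c(X_1+\dots+X_n)]\qquad\text{over } X_1,\dots,X_n\sim F.
\]
By Jensen's inequality its value is at least $c(n\mu)$, and any joint mix attains this bound.
The value is therefore exactly $c(n\mu)$ in the ranges given by Theorems~\ref{th:large} and~\ref{th:logconcave}.

Theorems 4 and 5 of \cite{KLW24} solve a robust version of this problem on the real line, assuming that $F$ is $n$-CM.
Theorem~\ref{th:large} shows that every bounded absolutely continuous $F$ meets this assumption for large $n$.

Allowing convolution powers in Theorem~\ref{th:large} lets us fix nonlinear statistics as well.

\begin{corollary}\label{cor:design}
Let $F$ on $\R^d$ have bounded support and a nonzero absolutely continuous part, and let $t$ be a positive integer.
For all sufficiently large $n$, there exist $X_1,\dots,X_n\sim F$ such that, almost surely,
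\[
\frac1n\sum_{i=1}^n Q(X_i)=\int Q\dd F\qquad\text{for every polynomial $Q$ of degree at most $t$.}
\]
\end{corollary}

\begin{remark}
Deterministic equal-weight rules of this kind were studied by \cite{SZ84} and \cite{K15}.
The additional property here is that every node has distribution $F$.
The sample mean is thus unbiased for all integrable functions and exact for polynomials of degree at most $t$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that bounded support and a nonzero absolutely continuous part imply complete mixability for all large $n$.
For convex bodies, a number of components linear in the dimension suffices.
Three questions remain.
\begin{enumerate}
\item Does Corollary~\ref{cor:body} hold with $d+1$ in place of $Cd$?
Our criterion loses a constant factor, and we do not know the answer even for $d=2$.
\item Can $\max(d,R(F))$ in Theorem~\ref{th:logconcave} be replaced by $R(F)$?
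For the cube, the radius is only of order $\sqrt d$.
\item For $d=1$, can the joint mix in Theorem~\ref{th:large} be chosen negatively associated?
The duality argument gives exchangeability, and hence negative correlations, but it does not give more.
\end{enumerate}

\appendix
\section{Proofs of all results}\label{sec:proofs}

Throughout, $K$ is the support of $F$, and $\bar v=\int v\dd F$.
We repeatedly use the fact that an integrable random variable is at most its mean with positive probability.

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
If $F$ is $n$-CM, then the joint mix has sum zero and $\E\sum_i f(X_i)=n\int f\dd F$.
Some realization therefore satisfies \eqref{eq:dual}.

Conversely, assume \eqref{eq:dual} for every $f$.
The set $Z=\{x\in K^n:\sum_i x_i=0\}$ is then nonempty and compact.
To each probability measure on $Z$, associate the average of its $n$ marginals.
These averages form a convex and weakly compact set $\mathcal M$.
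If $F\notin\mathcal M$, the Hahn--Banach theorem gives a continuous $f$ with
\[
\int f\dd F<\inf_{G\in\mathcal M}\int f\dd G\le\frac1n\sum_{i=1}^n f(x_i)\qquad\text{for all }x\in Z.
\]
This contradicts \eqref{eq:dual}, so there is a joint mix $(X_1,\dots,X_n)$ whose average marginal is $F$.
Let $\Pi$ be an independent uniformly random permutation.
Then $(X_{\Pi(1)},\dots,X_{\Pi(n)})$ is an exchangeable joint mix with marginals $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Fix a continuous $f:K\to\R$.
Choose an affine function $\ell$ minimizing $\int|f-\ell|\dd F$, and put $u=f-\ell$.
If $\sum_i x_i=0$, then $\sum_i\ell(x_i)=n\ell(0)=n\int\ell\dd F$.
It is therefore enough to verify \eqref{eq:dual} for $u$.

By the Hahn--Banach theorem in $L^1(F)$, there is a Borel function $s:K\to[-1,1]$ that is orthogonal to all affine functions and satisfies $\int su\dd F=\int|u|\dd F$.
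Hence $su=|u|$ holds $F$-almost everywhere.
Define $H$ by $\mathrm dH=(1-s)\dd F$.
This is a probability measure with mean zero and $H\le2F$.
Since $(1-s)u=-2u_-$, we have
\[
u\le0\ \ H\text{-a.s.},\qquad\int u\dd H=-2\int u_-\dd F,\qquad\int|x|^2\dd H\le2d.
\]

Let $k=n-m$, so that $k\ge2n/3$, and let $W_1,\dots,W_k$ be independent with distribution $H$.
Define the events
\[
A=\Big\{\Big|\sum_{i=1}^kW_i\Big|\le\rho\Big\},\qquad
A_j=\Big\{\Big|\sum_{i\ne j}W_i\Big|\le\sqrt{8nd}\Big\}.
\]
The event $A_j$ is independent of $W_j$, and $\p(A_j)\ge3/4$ by Markov's inequality.
By \eqref{eq:criterion}, $A_j\subseteq A$ up to a null set.
As $u(W_j)\le0$,
\[
\E[u(W_j)\mathbf 1_A]\le\E[u(W_j)\mathbf 1_{A_j}]\le-\frac32\int u_-\dd F.
\]
Summing over $j$ and using $\p(A)\le1$ gives $\E[\sum_j u(W_j)\mid A]\le-n\int u_-\dd F$.
Consequently there exist $w_1,\dots,w_k\in K$ with
\[
\Big|\sum_{j=1}^k w_j\Big|\le\rho\qquad\text{and}\qquad\sum_{j=1}^k u(w_j)\le-n\int u_-\dd F.
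\]

Apply the absorbing property with $v=u_+$ and $z=-\sum_j w_j$.
It gives $x_1,\dots,x_m\in K$ with sum $z$ and $\sum_i u(x_i)\le\Lambda\int u_+\dd F\le n\int u_+\dd F$.
The $n$ points together have sum zero, and their $u$-values add up to at most $n\int u\dd F$.
Proposition~\ref{prop:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\lambda$ denote Lebesgue measure, and let $K_p$ be the set of sums of $p$ points of $K$.
Since $F^{*p}$ is not singular, there exist $c>0$ and a Borel set $A\subseteq K_p$ with $\lambda(A)>0$ such that $F^{*p}\ge c\lambda$ on $A$.
The function $y\mapsto\lambda(A\cap(y-A))$ is continuous and has integral $\lambda(A)^2$.
Hence there exist $w\in\R^d$ and $r,\kappa>0$ such that it is at least $\kappa$ whenever $|y-w|\le2r$.
Fix an integer $L\ge\max(1,|w|R(F))$.
None of these choices depends on the test function.

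Let $v:K\to[0,\infty)$ be continuous.
For $s\in K_p$, let $V(s)$ be the minimum of $\sum_{i=1}^pv(x_i)$ over all $x_1,\dots,x_p\in K$ with sum $s$.
The function $V$ is lower semicontinuous, and $c\int_AV\dd\lambda\le\int V\dd F^{*p}\le p\bar v$.
If $|y-w|\le2r$, then the average of $V(s)+V(y-s)$ over $s\in A\cap(y-A)$ is at most $B_0\bar v$, where $B_0=2p/(c\kappa)$.
Therefore
\begin{equation}\label{eq:block}
\text{each $y$ with $|y-w|\le2r$ is a sum of $2p$ points of $K$ with total $v$-value at most $B_0\bar v$.}
\end{equation}

It remains to cancel the offset $w$.
Define $H$ by $\mathrm dH=(1-\ip wx/L)\dd F$.
By isotropy and the choice of $L$, this is a probability measure with mean $-w/L$ and $H\le2F$.
Let $T$ be the sum of $Lk$ independent points with distribution $H$.
Then $\E|T+kw|^2\le2Lkd$, so the event $\{|T+kw|\le rk\}$ has probability at least $1/2$ once $k\ge4Ld/r^2$.
The total $v$-value of these points has expectation at most $2Lk\bar v$.
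Its conditional expectation on this event is thus at most $4Lk\bar v$.
We obtain $Lk$ points of $K$ with total $v$-value at most $4Lk\bar v$, whose sum $t$ satisfies $|t+kw|\le rk$.

Now let $|z|\le rk$ and put $y=(z-t)/k$, so that $|y-w|\le2r$.
Append $k$ copies of the points given by \eqref{eq:block}.
This yields $(L+2p)k$ points with sum $z$ and total $v$-value at most $(4L+B_0)k\bar v$.
The claim holds with $a=L+2p$ and $B=4L+B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
If $F$ were concentrated on a hyperplane, all its convolution powers would be singular.
We may therefore assume that $F$ is isotropic.
Take $a,r,B$ from Proposition~\ref{prop:smooth}, and put $k=\lfloor n/\max(3a,B)\rfloor$.
For large $n$, the triple $(ak,rk,Bk)$ satisfies \eqref{eq:criterion}, because $rk$ grows linearly in $n$.
Theorem~\ref{th:criterion} applies.
\end{proof}

The proof of Proposition~\ref{prop:logconcave} uses three standard facts.
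\begin{enumerate}
\item[(F1)] Marginals and convolutions of log-concave densities are log-concave \citep{P73}.
\item[(F2)] If $Y$ is a real log-concave random variable with mean $0$ and variance $1$, then $\p(|Y|>t)\le e^{1-t}$ for $t\ge1$ \citep[Lemma 5.7]{LV07}.
\item[(F3)] A log-concave density $q$ on $\R^d$ with mean $y$ satisfies $\sup q\le e^dq(y)$ \citep{F97}.
\end{enumerate}
In the next three lemmas, $F$ is isotropic and log-concave with bounded support, so $K$ is a convex body.
We set
\[
\delta=2^{-16}\qquad\text{and}\qquad\eta=\delta^2/16=2^{-36}.
\]

\begin{lemma}\label{lem:laplace}
The integral $\int e^{\ip\theta x}\dd F$ is at most $4$ if $|\theta|\le1/2$, and at least $1+2\delta$ if $|\theta|=1/4$.
\end{lemma}

\begin{proof}
Let $Y$ be the projection of $X\sim F$ onto a unit vector.
By (F1) and (F2), integration of the tail gives $\E e^{|Y|/2}\le2\sqrt e<4$ and $\E|Y|^3\le16$.
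The first of these proves the upper bound.
By the Cauchy--Schwarz inequality, $1=(\E Y^2)^2\le\E|Y|\,\E|Y|^3$.
Thus $\E Y_+=\E|Y|/2\ge2^{-5}$ and $\E Y_+^2\ge2^{-10}$.
The inequality $e^y\ge1+y+y_+^2/2$ now gives $\E e^{Y/4}\ge1+2^{-15}$.
\end{proof}

\begin{lemma}\label{lem:trim}
For every continuous $v:K\to[0,\infty)$, there is a compact convex set $K'\subseteq K$ with $F(K')\ge1-\eta$ such that
\[
\int_{K'}v(x)e^{\ip\xi x}\dd F(x)\le\frac{4\bar v}{\eta}\qquad\text{whenever }|\xi|\le\frac12.
\]
\end{lemma}

\begin{proof}
If $\bar v=0$, take $K'=K$.
Otherwise define $J(D)=\int_D(\bar v-\eta v)\dd F$ for compact convex sets $D\subseteq K$.
The nonempty ones form a compact space in the Hausdorff metric, by Blaschke's selection theorem.
The functional $J$ is continuous on this space because $F$ has a density.
Let $K'$ maximize $J$.
Then
\[
\bar vF(K')\ge J(K')\ge J(K)=(1-\eta)\bar v>0=J(\varnothing),
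\]
and so $F(K')\ge1-\eta$.

For $t\in\R$, comparison with the convex set $K'\cap\{\ip\xi x\le t\}$ gives
\[
\int_{K'\cap\{\ip\xi x>t\}}(\bar v-\eta v)\dd F\ge0.
\]
Multiply by $e^t$ and integrate over $t\in\R$.
We obtain $\eta\int_{K'}ve^{\ip\xi x}\dd F\le\bar v\int_{K'}e^{\ip\xi x}\dd F$, and Lemma~\ref{lem:laplace} bounds the right side by $4\bar v$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $K'\subseteq K$ be compact and convex with $F(K')\ge1-\eta$.
Let $g$ be a log-concave density of $G=F(\,\cdot\mid K')$ vanishing outside $K'$, and let $g_j$ be its $j$-fold convolution.
Suppose that $j\ge M\ge d/\eta$ are integers and $|z|\le\delta M$.
Then $g_j(z)>0$, and the following hold.
\begin{enumerate}
\item[(i)] There exists $\xi$ with $|\xi|\le1/2$ such that $g_j(z-x)\le g_j(z)e^{\ip\xi x}$ for all $x\in\R^d$.
\item[(ii)] $g_{j+1}(z)\le8g_j(z)$.
\item[(iii)] $g_M(z)\le e^Mg_{2M}(z)$.
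\end{enumerate}
\end{lemma}

\begin{proof}
Note that $G\le2F$, and put $L(\theta)=\log\int e^{\ip\theta x}\dd G$.
For $|\theta|=1/4$, Lemma~\ref{lem:laplace} and the Cauchy--Schwarz inequality give
\[
e^{L(\theta)}\ge\int e^{\ip\theta x}\dd F-\int_{K\setminus K'}e^{\ip\theta x}\dd F\ge1+2\delta-2\sqrt\eta=1+\frac{3\delta}2.
\]
Hence $L(\theta)>\delta/2$ on this sphere.

Let $|y|\le2\delta j$.
The function $L(\theta)-\ip\theta y/j$ vanishes at the origin and is positive on the sphere $|\theta|=1/4$.
It therefore has a critical point $\theta$ with $|\theta|<1/4$, at which $j\nabla L(\theta)=y$.
The function $g_j(x)e^{\ip\theta x-jL(\theta)}$ is the $j$-fold convolution of the density $g(x)e^{\ip\theta x-L(\theta)}$.
It is thus a log-concave density with mean $y$, and (F3) yields
\begin{equation}\label{eq:compare}
g_j(x)\le e^{d+|x-y|/4}g_j(y)\qquad\text{for all }x\in\R^d\text{ and }|y|\le2\delta j.
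\end{equation}
In particular, $g_j$ is positive on the ball $\{|y|\le2\delta j\}$.

The point $z$ lies in the interior of this ball, so the concave function $\log g_j$ has a supergradient $-\xi$ at $z$.
This gives the inequality in (i).
If $\xi\ne0$, apply that inequality at $y=z+\delta M\xi/|\xi|$, which satisfies $|y|\le2\delta j$.
Together with \eqref{eq:compare}, it gives
\[
g_j(z)\le e^{d+\delta M/4}g_j(y)\le e^{d+\delta M/4-\delta M|\xi|}g_j(z).
\]
Hence $|\xi|\le1/4+d/(\delta M)\le1/2$, which proves (i).
Integrating (i) with respect to $G\le2F$ and using Lemma~\ref{lem:laplace} proves (ii).

For (iii), let $b$ be the mean of $G$.
For a unit vector $e_0$, isotropy gives
\[
|\ip{e_0}b|=\frac1{F(K')}\Big|\int_{K\setminus K'}\ip{e_0}x\dd F\Big|\le2\sqrt\eta=\frac\delta2.
\]
Let $S$ have density $g_M$.
Then $\E|S-Mb|^2\le2dM$, and therefore
\[
\p(|S|>\delta M)\le\p(|S-Mb|>\delta M/2)\le\frac{8d}{\delta^2M}\le\frac12.
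\]
On the event $\{|S|\le\delta M\}$, apply \eqref{eq:compare} with $j=M$, $x=z$ and $y=z-S$.
We obtain
\[
g_{2M}(z)=\E[g_M(z-S)]\ge\tfrac12e^{-d-\delta M/4}g_M(z)\ge e^{-M}g_M(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logconcave}]
Fix a continuous $v:K\to[0,\infty)$ and a point $z$ with $|z|\le\delta M$.
Take $K'$ from Lemma~\ref{lem:trim}, and use the notation of Lemma~\ref{lem:conv}.
For $y\in\{z,0\}$ and $M<j\le2M$, put
\[
D_j(y)=\log\frac{g_{j-1}(y)}{g_j(y)}.
\]
Parts (ii) and (iii) of Lemma~\ref{lem:conv} give $D_j(y)\ge-\log8$ and $\sum_{j=M+1}^{2M}D_j(y)\le M$.
As $j$ ranges over $M+1,\dots,2M$, so does $3M+1-j$.
Hence there exist $j_1,j_2$ in this range with
\[
j_1+j_2=3M+1\qquad\text{and}\qquad D_{j_1}(z)+D_{j_2}(0)\le2.
\]
Each of the two terms is at most $2+\log8<\log60$.

Let $(j,y)$ be either $(j_1,z)$ or $(j_2,0)$.
Let $(X_1,\dots,X_{j-1})$ have the probability density
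\[
\frac1{g_j(y)}\,g(x_1)\cdots g(x_{j-1})\,g(y-x_1-\dots-x_{j-1}),
\]
and set $X_j=y-X_1-\dots-X_{j-1}$.
These vectors lie in $K'$ almost surely and have sum $y$.
Each of them has density $g(x)g_{j-1}(y-x)/g_j(y)$.
By Lemma~\ref{lem:conv}(i), this density is at most $60g(x)e^{\ip\xi x}$ for some $\xi$ with $|\xi|\le1/2$.
Since $G\le2F$, Lemma~\ref{lem:trim} gives
\[
\E[v(X_i)]\le120\int_{K'}v(x)e^{\ip\xi x}\dd F\le\frac{480\,\bar v}\eta\qquad\text{for every }i.
\]
So there exist $j$ points of $K$ with sum $y$ and total $v$-value at most $480j\bar v/\eta$.

The two groups together consist of $3M+1$ points with sum $z$.
Their total $v$-value is at most $480(3M+1)\bar v/\eta\le2^{47}M\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:logconcave}]
We may assume that $F$ is isotropic.
Let $n\ge2^{133}\max(d,R(F))$ and $M=\lfloor2^{-47}n\rfloor$.
Then $M\ge2^{-48}n\ge2^{36}d$, so Proposition~\ref{prop:logconcave} applies.
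We have $n\ge2^{47}M\ge3(3M+1)$ and
\[
R(F)+\sqrt{8nd}\le2^{-65}n+2^{-65}n\le2^{-16}M.
\]
Thus \eqref{eq:criterion} holds, and the result follows from Theorem~\ref{th:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:body}]
The uniform distribution $F$ on a convex body is log-concave.
By Theorem 4.1 of \cite{KLS95}, it satisfies $R(F)\le\sqrt{d(d+2)}\le2d$.
Apply Theorem~\ref{th:logconcave} and take $C=2C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:design}]
Let $\Phi:\R^d\to\R^N$ list the nonconstant monomials of degree at most $t$, and let $\widetilde F$ be the image of $F$ under $\Phi$.
A nonconstant polynomial cannot have identically zero gradient.
Hence the partial derivatives of $\Phi$, taken over all points and coordinates, span $\R^N$.
Choosing $N$ independent ones shows that the derivative of
\[
\Psi(x_1,\dots,x_N)=\Phi(x_1)+\dots+\Phi(x_N)
\]
has rank $N$ at some point.
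Its minors are polynomials, so the rank is $N$ almost everywhere.
It follows that $\Psi$ maps absolutely continuous measures to absolutely continuous measures.
The product $F^{\otimes N}$ has a nonzero absolutely continuous part, and so $\widetilde F^{*N}$ is not singular.

By Theorem~\ref{th:large}, for large $n$ there exist $Y_1,\dots,Y_n\sim\widetilde F$ with constant sum, necessarily $n\int\Phi\dd F$.
Let $X_i$ consist of the coordinates of $Y_i$ that correspond to the linear monomials.
Then $X_i\sim F$ and $Y_i=\Phi(X_i)$ almost surely, which proves the claim.
\end{proof}

\end{document}
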